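# A short proof for the noncommutative family of charge-one instantons on $S^4_\theta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landi, Pagani, Reina and van Suijlekom constructed quantum groups $\mathrm{SL}_\theta(2,\mathbb H)$ and $\mathrm{Sp}_\theta(2)$, and a family of charge-one instantons on $S^4_\theta$ parametrized by their quotient. We give an elementary proof of their theorem. When the quantum group coacts on the sphere, two noncommutative tori cancel. What remains is the classical family conjugated by a constant diagonal matrix. Self-duality and the description of the quotient then both follow from Gram–Schmidt orthogonalization in $\mathbb H^2$.

## 1. The theorem

### Definitions

Fix $\theta\in\mathbb R$ and put

$$
\mu=e^{\pi i\theta},\qquad
\eta=\begin{pmatrix}1&1&\bar\mu&\mu\\1&1&\mu&\bar\mu\\ \mu&\bar\mu&1&1\\ \bar\mu&\mu&1&1\end{pmatrix}.
$$

Let $i\mapsto i'$ exchange $1\leftrightarrow2$ and $3\leftrightarrow4$. A matrix $X$ over a $*$-algebra is *quaternionic* if $(X_{ij})^*=(-1)^{i+j}X_{i'j'}$. Over $\mathbb C$ these are the matrices over $\mathbb H$, written in $2\times2$ blocks. The conjugate transpose of $X$ is $X^\dagger$.

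The $*$-algebra $\mathcal A(\mathbb C^4_\theta)$ is generated by the entries of a quaternionic $4\times2$ matrix $u$ with

$$
u_{ia}u_{jb}=\eta_{ji}u_{jb}u_{ia}.
$$

Imposing $u^\dagger u=1_2$ gives $\mathcal A(S^7_\theta)$. The entries of the projection $p=uu^\dagger$ generate $\mathcal A(S^4_\theta)$. The starting datum, here as in [1], is the *basic instanton* $p\circ d$. Its curvature $p(dp)^2$ is self-dual and its charge is $1$ [2, 3, 4].

The $*$-algebra $H=\mathcal A(\mathrm{SL}_\theta(2,\mathbb H))$ is generated by the entries of a quaternionic $4\times4$ matrix $A$ with

$$
A_{ij}A_{kl}=\eta_{ki}\eta_{jl}A_{kl}A_{ij},\qquad
{\det}_\theta A:=\sum_{\sigma\in\mathfrak S_4}\operatorname{sgn}(\sigma)\,\varepsilon^\sigma A_{1\sigma_1}A_{2\sigma_2}A_{3\sigma_3}A_{4\sigma_4}=1 .
$$

Here $\varepsilon^\sigma$ equals $\mu$ on the cyclic rotations of $1324$, equals $\bar\mu$ on those of $1423$, and equals $1$ otherwise.

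Put $M=A^\dagger A$, and let $I$ be the ideal generated by the entries of $M-1$. Define $\mathcal A(\mathrm{Sp}_\theta(2))=H/I$.

We write $A,u,p$ for $A\otimes1,\ 1\otimes u,\ 1\otimes p$. The differential and the Hodge star act on the sphere factor only, so $dA=0$. As in [1, Remark 5.1], the family lives in the smooth completion $\mathcal F$ of $H\otimes\mathcal A(S^4_\theta)$, whose definition is recalled in Section 2.

**Theorem** ([1]).

**(a) The quantum groups.** $H$ is a Hopf $*$-algebra with
$$
\Delta A_{ij}=\sum_kA_{ik}\otimes A_{kj},\qquad \epsilon(A)=1,\qquad S(A)=A^{-1},
$$
and $I$ is a Hopf $*$-ideal. The rule $u\mapsto\tilde u:=Au$ defines a coaction of $H$ on $\mathcal A(\mathbb C^4_\theta)$, and coactions of $H/I$ on $\mathcal A(S^7_\theta)$ and $\mathcal A(S^4_\theta)$.

**(b) The instantons.** Over $S^7_\theta$ we have $\tilde u^\dagger\tilde u=\rho^2 1_2$ with $\rho\in\mathcal F$ positive and invertible. The matrices $P=\tilde u\rho^{-2}\tilde u^\dagger$ and $V=\tilde u\rho^{-1}u^\dagger$ have entries in $\mathcal F$ and satisfy
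$$
V^\dagger V=p,\qquad VV^\dagger=P,\qquad P(dP)^2=\rho^{-4}\,V\,p(dp)^2\,V^\dagger. \tag{1}
$$
The family of connections $P\circ d$ has self-dual curvature and charge $1$.

**(c) The quotient.** The algebra
$$
B=\{x\in H:\ \Delta x-1\otimes x\in I\otimes H\}
$$
of the quotient of $\mathrm{SL}_\theta(2,\mathbb H)$ by $\mathrm{Sp}_\theta(2)$ is generated by the entries of
$$
M=\begin{pmatrix}m&0&\gamma_1&\gamma_2^*\\0&m&-\bar\mu\gamma_2&\mu\gamma_1^*\\ \gamma_1^*&-\mu\gamma_2^*&n&0\\ \gamma_2&\bar\mu\gamma_1&0&n\end{pmatrix}. \tag{2}
$$
The elements $m,n$ are central and self-adjoint, $\gamma_1,\gamma_2$ are normal, and
$$
\gamma_1\gamma_2=\mu^2\gamma_2\gamma_1,\qquad
\gamma_1\gamma_2^*=\bar\mu^2\gamma_2^*\gamma_1,\qquad
mn-\gamma_1^*\gamma_1-\gamma_2^*\gamma_2=1. \tag{3}
$$
These relations are a presentation of the $*$-algebra $B$.

**(d) The family is parametrized by the quotient.** Its connection form is $\rho^{-2}\tilde\omega$, where
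$$
\rho^2=\tfrac12\operatorname{tr}(u^\dagger Mu),\qquad
\tilde\omega=\tfrac12\,(u^\dagger M\,du-du^\dagger Mu).
$$
Both expressions have coefficients in $B$. Modulo $I$ they become $1$ and the basic connection form $u^\dagger du$.

### Earlier proofs

The theorem is the main result of [1]. It collects Propositions 3.3, 3.4, 5.2 and 5.4, Lemmas 5.3 and 5.5, and §5.3 of that paper. There the antipode is built from quantum cofactors and Laplace expansions. Self-duality is deduced from conformality of the coaction on deformed forms. The invertibility of $\rho$ is stated in a remark. The entries of $M$ are shown to lie in $B$, with only a brief indication of why they generate it.

Deformed Hopf algebras of this type can also be obtained from Rieffel deformation or cocycle twisting [5, 6, 7]. Brain and Landi constructed families of every charge from monads on a noncommutative twistor space [8]. In [9] they recovered the parameter space of [1] using a twisting functor, braided Hopf algebras and cobosonisation. They also showed that its noncommutativity can be gauged away.

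### What is new

The proof below uses no quantum minors, twisting theory or twistor space, and it does not use conformal invariance. It starts from the splitting homomorphism of Connes and Dubois-Violette [3], which we reprove in the case needed. The new steps are these.

- The factorization (6) gives the coproduct, the coaction and the invertibility of $\rho$ at once.
- Self-duality follows from the explicit curvature identity in (1), which is a $2\times2$ Schur complement. At $\theta=0$ this is the familiar curvature formula for an instanton of arbitrary centre and scale [10].
- Comparing two Gram–Schmidt decompositions determines all of $B$. It also gives a basis and shows that the relations are complete, which [1] does not prove.

The partial isometry $V$ is the one used in [1].

## 2. Two tori cancel

Let $G=\mathrm{SL}(2,\mathbb H)\subset \mathrm{SL}_4(\mathbb C)$ and $K=G\cap\mathrm U(4)=\mathrm{Sp}(2)$. Let $D\subset K$ be the two-torus of diagonal complex matrices. Write $g$ for the ordinary variable in $M_2(\mathbb H)$ and $q$ for the one in $\mathbb H^2$. Thus $q$ is a complex $4\times2$ matrix with $q^\dagger q=|q|^21_2$.

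Take three mutually commuting noncommutative two-tori, with unitary generators satisfying $\ell_{i'}=\ell_i^*$, $r_{i'}=r_i^*$, $t_{i'}=t_i^*$ and

$$
\ell_i\ell_j=\eta_{ji}\ell_j\ell_i,\qquad r_ir_j=\eta_{ij}r_jr_i,\qquad t_it_j=\eta_{ji}t_jt_i. \tag{4}
$$

The algebra they generate has the basis $\ell^ar^bt^c$, where $a,b,c\in\mathbb Z^2$ and $\ell^a=\ell_1^{a_1}\ell_3^{a_2}$, and likewise for $r$ and $t$. Put

$$
L=\operatorname{diag}(\ell_i),\qquad R=\operatorname{diag}(r_i),\qquad T=\operatorname{diag}(t_i).
$$

Call a function or form with coefficients in this algebra *balanced* if it is unchanged by every substitution

$$
(L,\,g,\,R,\,T,\,q)\longmapsto(L\delta_1,\ \delta_1^{-1}g\delta_2^{-1},\ \delta_2R,\ T\delta_3,\ \delta_3^{-1}q),\qquad \delta_1,\delta_2,\delta_3\in D.
$$

**Lemma 1** (splitting, after [3]). *The formulas*
$$
A=LgR,\qquad u=Tq \tag{5}
$$
*identify $H$ with the balanced polynomials in $L,g,R$, restricted to $g\in G$. They identify $\mathcal A(\mathbb C^4_\theta)$ with the balanced polynomials in $T,q$, and $\mathcal A(S^7_\theta)$ with their restrictions to $q\in S^7$.*

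*Proof.* By (4), the matrix $LgR$ is quaternionic and obeys the commutation relations of $A$. Omit the determinant relation for the moment. The ordered monomials in the $A_{ij}$ span the algebra. Up to a phase, each maps to the same monomial in the $g_{ij}$, multiplied by the unique torus monomial that balances it. The sixteen functions $g_{ij}$ are algebraically independent, so these images are a basis of the balanced polynomials. The map is therefore an isomorphism onto them.

Since $\ell_1\ell_2\ell_3\ell_4=1$ and $r_{\sigma_1}r_{\sigma_2}r_{\sigma_3}r_{\sigma_4}=\overline{\varepsilon^\sigma}$, we get $\det_\theta A=\det g$. In particular $\det_\theta A$ is central. The real form $G$ is Zariski dense in $\mathrm{SL}_4(\mathbb C)$, so a polynomial vanishes on $G$ exactly when it is divisible by $\det g-1$. If the polynomial is balanced, so is the quotient. Hence imposing $\det_\theta A=1$ is the same as restricting to $G$.

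The proof for $u$ is the same, with $|q|^2-1$ in place of $\det g-1$. ∎

We use the standard description of forms and smooth functions from [3]. For $k=4,7$, the forms on $S^k_\theta$ are the balanced forms on $S^k$ with coefficients in the $t$-torus. The differential and the Hodge star act on the classical factor. (The deformed-product description in [1] is identified with this one by $\xi\mapsto e^{-\pi i\theta c_1c_2/2}t^c\xi$, for $\xi$ of weight $c$.)

The algebra $\mathcal F$ consists of the balanced smooth functions on $G\times S^4$ with values in the rapidly decreasing series in the $\ell^ar^bt^c$. Smooth families of forms on $S^4_\theta$ and $S^7_\theta$ are defined in the same way.

Now put $\tau=RT$. The $r$-torus is opposite to the $t$-torus, so the entries $\tau_i=r_it_i$ commute:

$$
\tau_i\tau_j=\eta_{ij}\eta_{ji}\,\tau_j\tau_i=\tau_j\tau_i .
$$

They are unitary, satisfy $\tau_{i'}=\tau_i^*$, and commute with the $\ell_j$. The monomials $\tau^c=r^ct^c$ are distinct basis elements, so the rapidly decreasing series in them form a copy of $C^\infty(D)$. In other words, **$\tau$ is an ordinary variable in $D$**, and $g\tau$ is an ordinary $G$-valued variable.

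In $H\otimes H$, write the defining matrices of the two factors as $A=LgR$ and $A'=Tg'R'$, with $R'$ a further commuting copy of $R$. This is allowed because $T$ obeys the same relations as $L$. We obtain

$$
\boxed{\;Au=L\,(g\tau q),\qquad AA'=L\,(g\tau g')\,R'.\;} \tag{6}
$$

## 3. The quantum groups: proof of (a)

*Coproduct and coaction.* The substitution $(L,g,R)\mapsto(L,g\tau g',R')$ is a $*$-homomorphism, because $g\tau g'$ takes values in $G$ and its entries commute with those of $L$ and $R'$. By (6) it restricts to the required map $\Delta:H\to H\otimes H$. Likewise, the substitution $(T,q)\mapsto(L,g\tau q)$ restricts to $u\mapsto Au$ on $\mathcal A(\mathbb C^4_\theta)$.

The identity matrix satisfies the relations of $A$, which defines $\epsilon$. The coassociativity, counit and coaction identities are clear on generators.

*Antipode.* By (4), the substitution

$$
g\mapsto g^{-1},\qquad \ell_i\mapsto r_i^*,\qquad r_i\mapsto\ell_i^*
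$$

extends to a linear anti-homomorphism $S$. It sends $A_{ij}$ to the $(i,j)$ entry of $A^{-1}=R^\dagger\operatorname{adj}(g)L^\dagger$. These entries are balanced polynomials, so $S$ preserves $H$. The antipode identities hold on generators, hence on $H$.

*The ideal $I$.* It is a $*$-ideal since $M^\dagger=M$, and $\epsilon(I)=0$. The formula

$$
\Delta M_{ij}-1\otimes M_{ij}=\sum_{k,l}(M_{kl}-\delta_{kl})\otimes (A_{ki})^*A_{lj} \tag{7}
$$

shows that it is a coideal. From $M_{ij}=r_i^*r_j(g^\dagger g)_{ij}$ we get

$$
S(M_{ij})=\ell_j^*\ell_i\,\big((gg^\dagger)^{-1}\big)_{ij}=\eta_{ji}\big((AA^\dagger)^{-1}\big)_{ij}.
$$

Modulo $I$, the invertible matrix $A$ has left inverse $A^\dagger$, so $AA^\dagger\equiv1$. Hence $S(M_{ij})\equiv\delta_{ij}$, and $S(I)\subset I$.

Finally, $\tilde u^\dagger\tilde u=u^\dagger Mu\equiv u^\dagger u$ modulo $I$, so $H/I$ coacts on $\mathcal A(S^7_\theta)$. This coaction sends $p$ to $ApA^\dagger$, so it restricts to $\mathcal A(S^4_\theta)$. ∎

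## 4. Gram–Schmidt

Everything in this section is classical. For $g\in G$ write

$$
g^\dagger g=\begin{pmatrix}m&h\\h^\dagger&n\end{pmatrix},\qquad m,n>0,\quad h\in\mathbb H .
$$

Orthonormalizing the two quaternionic columns of $g$, in either order, writes $g$ as an element of $K$ times a triangular matrix with positive diagonal entries. These two entries have product $1$, because $\det g=1$. Comparing Gram matrices determines the triangular factors:

$$
g=k_1\,m^{-1/2}\begin{pmatrix}m&h\\0&1\end{pmatrix}
=k_2\,n^{-1/2}\begin{pmatrix}1&0\\h^\dagger&n\end{pmatrix},
\qquad mn-|h|^2=1, \tag{8}
$$

with $k_1,k_2\in K$. The first form shows that every pair $(m,h)\in(0,\infty)\times\mathbb H$ occurs.

**Lemma 2.** *For $g\in G$, $q\in S^7$ and $N=g^\dagger g$,*
$$
N-|gq|^{-2}Nqq^\dagger N=|gq|^{-2}(1-qq^\dagger).
$$

*Proof.* Replacing $(g,q)$ by $(gk,k^{-1}q)$, with $k\in K$, conjugates both sides by $k$. So we may assume $q=(1,0)^t\in\mathbb H^2$. Then $|gq|^2=m$, and the left side is $\operatorname{diag}(0,\,n-|h|^2/m)=\operatorname{diag}(0,\,1/m)$. ∎

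## 5. The instantons: proof of (b)

By (6), $\tilde u^\dagger\tilde u=\rho^21_2$ with

$$
\rho=|g\tau q|.
$$

This is an ordinary smooth, strictly positive function on $G\times D\times S^4$. It is balanced, because a balancing substitution replaces $g\tau q$ by $\delta_1^{-1}g\tau q$. Hence $\rho^{\pm1}\in\mathcal F$. Moreover, $\rho$ and $d\rho$ commute with the entries of $\tilde u$.

Put $v=\tilde u\rho^{-1}$, so that $v^\dagger v=1_2$, $P=vv^\dagger$ and $V=vu^\dagger=\rho^{-1}Ap$. Then $V$ has entries in $\mathcal F$, and

$$
V^\dagger V=uv^\dagger vu^\dagger=p,\qquad VV^\dagger=vu^\dagger uv^\dagger=P.
$$

*Curvature.* Differentiating $v^\dagger v=1$ and $P=vv^\dagger$ gives $P\,dP=v\,dv^\dagger(1-P)$ and $(1-P)\,dP=(1-P)\,dv\,v^\dagger$. Therefore

$$
P(dP)^2=vF_vv^\dagger,\qquad F_v:=dv^\dagger(1-P)\,dv .
$$

The same computation for $u=Tq$ gives $p(dp)^2=uF_uu^\dagger$, with $F_u=dq^\dagger(1-qq^\dagger)\,dq$.

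In $F_v$ the terms containing $d\rho$ vanish, since $(1-P)\tilde u=0$, and $L$ cancels against $L^\dagger$. Lemma 2, applied to $g\tau$ and $N=(g\tau)^\dagger(g\tau)$, gives

$$
F_v=\rho^{-2}\,dq^\dagger\big(N-\rho^{-2}Nqq^\dagger N\big)\,dq=\rho^{-4}F_u .
$$

Hence

$$
P(dP)^2=\rho^{-4}\,vF_uv^\dagger=\rho^{-4}\,V\,p(dp)^2\,V^\dagger,
$$

which completes (1). The Hodge star commutes with left and right multiplication by functions, and $p(dp)^2$ is self-dual. So $P(dP)^2$ is self-dual.

*Charge.* By (1), $P$ is Murray–von Neumann equivalent to the constant family $1\otimes p$. The two therefore have the same K-theory class, the same Chern character, and the same pairing with the fundamental class of $S^4_\theta$. This pairing is the charge, and for $p$ it is $1$. ∎

## 6. The quotient: proof of (c) and (d)

**Relations.** By (7), the entries of $M=R^\dagger(g^\dagger g)R$ lie in the subalgebra $B$. Write $h=\begin{pmatrix}h_1&h_2\\-\bar h_2&\bar h_1\end{pmatrix}$. The diagonal entries of $M$ are the scalar functions $m,n$ of Section 4, and

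$$
\gamma_1=M_{13}=r_1^*r_3\,h_1,\qquad \gamma_2=M_{41}=r_3r_1\,\bar h_2 .
$$

The form (2) and all the stated relations now follow from $r_3r_1=\mu r_1r_3$ and $mn-|h|^2=1$.

These relations reduce any word in the generators to a linear combination of

$$
m^j\gamma^\alpha\ \ (j\ge0),\qquad n^j\gamma^\alpha\ \ (j\ge1),\qquad
\gamma^\alpha:=\gamma_1^{\alpha_1}(\gamma_1^*)^{\alpha_2}\gamma_2^{\alpha_3}(\gamma_2^*)^{\alpha_4}. \tag{9}
$$

Let $h^\alpha$ be the corresponding monomial in $h_1,\bar h_1,\bar h_2,h_2$. Up to a phase, each element of (9) is a torus monomial times the corresponding function

$$
m^jh^\alpha\ \ (j\ge0),\qquad n^jh^\alpha=m^{-j}(1+|h|^2)^jh^\alpha\ \ (j\ge1). \tag{10}
$$

The functions (10) are linearly independent, because $(m,h)$ ranges over $(0,\infty)\times\mathbb H$. So the elements (9) are linearly independent, even over the torus algebra, and there are no further relations. It remains to show that they span $B$.

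**Elements of $B$ are $K$-invariant functions.** Let $x=\sum\ell^ar^bf_{ab}(g)\in B$, with scalar polynomials $f_{ab}$. Every element of $I$ vanishes on $K$, since $M-1=R^\dagger(g^\dagger g-1)R$. So $\Delta x=1\otimes x$ when the first variable is any $k\in K$. By (6), this says

$$
\sum \ell^a\,r'^{\,b}f_{ab}(k\tau g')=\sum t^a\,r'^{\,b}f_{ab}(g').
$$

The right side contains no $\ell$, so $f_{ab}=0$ for $a\ne0$. What remains is $f_{0b}(k\tau g')=f_{0b}(g')$. Setting $\tau=1$ shows that each $f_{0b}$ is left $K$-invariant.

**Invariant polynomials are combinations of (10).** This is a case of Weyl's first fundamental theorem for the symplectic group [11], but (8) proves it directly.

Let $f$ be a left $K$-invariant polynomial on $G$. Since $-1\in K$, we may take all its terms to have even degree. Evaluating $f$ on the two triangular factors in (8) gives finite sums

$$
f=\sum_{j\in\mathbb Z}m^j\varphi_j(h)=\sum_{j\in\mathbb Z}n^j\psi_j(h),
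$$

with polynomials $\varphi_j,\psi_j$. Substitute $n=(1+|h|^2)/m$ and compare powers of $m$. This gives $m^{-j}\varphi_{-j}=n^j\psi_j$ for every $j$. Therefore

$$
f=\sum_{j\ge0}m^j\varphi_j(h)+\sum_{j\ge1}n^j\psi_j(h),
$$

which is a combination of (10).

**End of the proof of (c).** By the last two steps, $x=\sum_e c_e\,e$, where $e$ runs through (9) and the $c_e$ are uniquely determined elements of the torus algebra. Since $x$ and every $e$ are balanced, uniqueness forces every $c_e$ to be balanced. A balanced element of the torus algebra is a scalar. Thus (9) is a basis of $B$. ∎

**Proof of (d).** The connection acts on a section $vf$ by $P\,d(vf)=v\,(df+v^\dagger dv\,f)$, so its connection form is $v^\dagger dv$. Since $v^\dagger v=1$,

$$
v^\dagger dv=\tfrac12(v^\dagger dv-dv^\dagger v)
=\tfrac12\rho^{-2}(\tilde u^\dagger d\tilde u-d\tilde u^\dagger\tilde u)
=\rho^{-2}\tilde\omega .
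$$

In the second equality the terms containing $d\rho$ cancel. The third uses $\tilde u=Au$ and $dA=0$. Likewise $\rho^21_2=\tilde u^\dagger\tilde u=u^\dagger Mu$. Thus $\rho^2$ and $\tilde\omega$ involve the parameters only through the entries of $M$, which generate $B$. Modulo $I$ we have $M=1$, so they become $1$ and $u^\dagger du$. ∎

The bundle itself also descends to the quotient. Since $dA=0$, multiplication by $A^{-1}$ identifies the module and connection of $P$ with those of the idempotent $A^{-1}PA=u\rho^{-2}u^\dagger M$. It carries the standard Hermitian metric to $M$. These data involve only $B$.

## References

1. G. Landi, C. Pagani, C. Reina, W. D. van Suijlekom, *Noncommutative families of instantons*, Int. Math. Res. Not. 2008, rnn038; arXiv:0710.0721. Numbering follows version 2.
2. A. Connes, G. Landi, *Noncommutative manifolds, the instanton algebra and isospectral deformations*, Comm. Math. Phys. 221 (2001).
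3. A. Connes, M. Dubois-Violette, *Noncommutative finite-dimensional manifolds I. Spherical manifolds and related examples*, Comm. Math. Phys. 230 (2002); arXiv:math/0107070.
4. G. Landi, W. D. van Suijlekom, *Principal fibrations from noncommutative spheres*, Comm. Math. Phys. 260 (2005); arXiv:math/0410077.
5. M. A. Rieffel, *Compact quantum groups associated with toral subgroups*, Contemp. Math. 145 (1993).
6. J. C. Várilly, *Quantum symmetry groups of noncommutative spheres*, Comm. Math. Phys. 221 (2001).
7. S. Brain, S. Majid, *Quantisation of twistor theory by cocycle twist*, arXiv:math/0701893.
8. S. Brain, G. Landi, *Families of monads and instantons from a noncommutative ADHM construction*, arXiv:0901.0772.
9. S. Brain, G. Landi, *Moduli spaces of noncommutative instantons: gauging away noncommutative parameters*, arXiv:0909.4402.
10. M. F. Atiyah, *Geometry of Yang–Mills Fields*, Scuola Normale Superiore, Pisa, 1979.
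11. H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
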